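\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Lpin}{\mathsf{Lpin}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Ort}{\mathsf{O}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\noindent{\large\bf Lipschitz structures, plane bundles, and
spin$^c$ structures}

\bigskip
\begin{center}
Claude\\
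Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} Friedrich and Trautman showed that
faithful spinor bundles are associated with lpin structures, and stated
a topological criterion for the existence of such a structure on a
manifold $M$ of odd dimension. A short proof of the criterion is
obtained from one observation: $M$ has an lpin structure if, and only
if, $TM\oplus E$ is spin$^c$ for some real plane bundle $E$. The proof
brings out a condition, $w_1(E)=w_1(TM)$, that is missing from the
original statement; a closed five-dimensional example shows that the
statement is false without it. The corrected criterion holds in every
signature and is equivalent to the orientation double cover of $M$
being spin$^c$.

\medskip

\noindent{\bf Keywords:} Lipschitz group, spinor bundles, spin$^c$
structures

\medskip

\noindent{\bf Mathematics Subject Classification (2020):} Primary 53C27;
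Secondary 15A66 and 57R15.}

\section{Introduction}

\noindent A bundle of irreducible complex Clifford modules on a
Riemannian manifold $M$ of odd dimension determines an orientation: at
every point it distinguishes the two volume elements. To allow
non-orientable manifolds, one takes as the fibre the sum of the two
irreducible modules. Friedrich and Trautman \cite{FT} identified the
structure group of such a bundle as the {\it Lipschitz group} and called
the corresponding principal bundle an {\it lpin structure}. They then
determined the obstruction. Theorem 5 of \cite{FT} asserts that a proper
Riemannian manifold of odd dimension has an lpin structure if, and only
if,
\begin{equation}\label{e:FT}
w_2(TM)+w_2(E)\equiv c \bmod 2
\end{equation}
for some real vector bundle $E$ of rank 2 and some
$c\in\mathrm H^2(M,\Z)$. Their proof determines the Lipschitz group in
block matrix form, maps it to a product of three groups, finds three
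commuting subgroups above the factors, and splits a \v Cech cocycle
into three characteristic classes. Bobie\'nski and Trautman
\cite[Prop.~2]{BT} repeat the statement and refer to this proof. We know
of no other.

The argument given here needs none of those steps. A spin space of
dimension $m$ is the restriction of an irreducible Clifford module of
dimension $m+2$. By Schur's lemma, the Lipschitz group then differs by a
contractible factor from the inverse image of
$\mathsf S(\Ort_m\times\Ort_2)$ in $\Spin^c_{m+2}$. The question thus
becomes whether $TM\oplus E$ is spin$^c$, and the Whitney formula
answers it.

The answer is not quite the one in \cite{FT}. A spin$^c$ bundle is
orientable, so \eqref{e:FT} has to be accompanied by
\begin{equation}\label{e:w1}
w_1(E)=w_1(TM).
\end{equation}
{\it Without \eqref{e:w1}, the sufficiency asserted in Theorem 5 of
\cite{FT} is false}, both for orientable and for non-orientable
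manifolds (Example \ref{ex:counter}). We prove the necessity as asserted
there, strengthened by \eqref{e:w1}, and the sufficiency of \eqref{e:FT}
and \eqref{e:w1} together.

Several ingredients have precedents. In \cite{FT}, the normal bundle of
an immersion of codimension two is used to produce examples; Theorem
\ref{t:plane} below says that this mechanism is the general one. In
\cite{BT}, the spin space is obtained by adding one dimension, and a
unitary version of the Lipschitz group is used. Lazaroiu and Shahbazi
treat irreducible complex modules in \cite{LS1} and irreducible real
modules of complex type in \cite{LS2}. The latter paper is the closest
to this one: it realizes its structure groups inside Pin and Spin groups
of higher dimension, and its criterion involves an $\Ort_2$-bundle
subject to \eqref{e:w1}. The description of generalized spin structures
by spin structures on $TM\oplus E$ is a familiar device; see \cite{AM}.
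Aretz \cite{Ar} determines the structure groups of a general class of
Clifford bimodule bundles.

Section \ref{s:not} lists the textbook facts that we use; no result of
\cite{FT} is assumed. For a positive-definite metric, the whole proof of
the criterion consists of Proposition \ref{p:group} in Section
\ref{s:group}, Theorem \ref{t:plane} in Section \ref{s:str}, and the few
lines that follow Theorem \ref{t:top} in Section \ref{s:top}. Section
\ref{s:bun} proves the correspondence between spinor bundles and lpin
structures. There the construction is that of \cite{FT}, which is
already as direct as possible; we add the verification of local
triviality. The correspondence serves to extend the criterion to all
signatures and to eliminate $E$ from it.

\section{Notation and preliminaries}\label{s:not}

\noindent Manifolds are paracompact, and all maps and bundles are smooth.
The Riemannian manifold $(M,g)$ is connected, of dimension $m$, and of
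any signature unless stated otherwise. Its local model is the real
quadratic space $(V,h)$, and $P$ is the $\Ort(h)$-bundle of isometries
$V\to T_xM$. In the Clifford algebra $\Cl(h)$ one has $v^2=h(v)$; the
automorphism extending $v\mapsto-v$ is $\alpha$. A class in
$\mathrm H^2(M,\Z_2)$ is called {\it integral} if it is the reduction of
a class in $\mathrm H^2(M,\Z)$.

\smallskip

\noindent(A) {\it Clifford modules} \cite[Ch.~I, \S\S4--5]{LM}. The
algebra $\C\otimes\Cl(h)$ is semisimple. If $m=2n$, it has one
irreducible module, the {\it Dirac} module, of dimension $2^n$. If
$m=2n-1$, it has two, the {\it Pauli} modules $\sigma$ and
$\sigma\circ\alpha$, of dimension $2^{n-1}$. A volume element acts on
these two by opposite non-zero scalars, and each of them is faithful on
$\C\otimes\Cl^0(h)$. Their sum is the {\it Cartan} module.

\smallskip

\noindent(B) {\it Reduction} \cite[Ch.~I, Prop.~5.6 and Thm.~5.7]{KN}.
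If $G$ is a closed subgroup of a Lie group $L$ and $L/G$ is
diffeomorphic to a Euclidean space, then every principal $L$-bundle
contains a principal $G$-subbundle.

\smallskip

\noindent(C) {\it The spin$^c$ criterion} \cite[App.~D]{LM}. For a
Euclidean space $W$, the group
$\Spin^c(W)=\U_1\cdot\Spin(W)\subset\C\otimes\Cl^0(W)$ acts on $W$ by
conjugation, and this action maps it onto $\SO(W)$ with kernel $\U_1$.
A Euclidean vector bundle $F$ {\it is spin$^c$} if it has an orientation
whose frame bundle lifts to this group. This happens if, and only if,
$w_1(F)=0$ and $w_2(F)$ is integral.

\smallskip

\noindent(D) {\it Plane bundles} \cite[\S9]{MS}. The class $w_2$ of an
oriented plane bundle is the reduction of its Euler class. Hence
$w_1(TM)^2=w_2(\det TM\oplus\det TM)$ is integral, as is also noted in
\cite{FT}.

\section{Spin spaces and the Lipschitz group}\label{s:group}

\begin{defn}[\cite{FT}]
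A {\it spin space} $(S,V,h)$ is a Dirac ($m$ even) or Cartan ($m$ odd)
module $S$ over $\Cl(h)$, with $V$ regarded as a subspace of $\End S$.
Its {\it Lipschitz group} is
\[
\Lpin(h)=\{a\in\GL(S)\mid aVa^{-1}=V\}.
\]
The homomorphism $\Ad:\Lpin(h)\to\Ort(h)$ is given by
$\Ad(a)v=ava^{-1}$.
\end{defn}

The module $S$ is unique up to equivalence, so we may choose a convenient
model for it. Let $m=2n-1$ and let $h$ be positive-definite. Form the
orthogonal sum $W=V\oplus\R^2$, denote by $(f_1,f_2)$ the standard basis
of $\R^2$, and take for $S$ a Pauli module over $\Cl(W)$. It has
dimension $2^n$, and by (A) both $W$ and $\Spin^c(W)$ are embedded in
$\End S$. Put
\[
H=\SO(W)\cap(\Ort(h)\times\Ort_2),\qquad
G=\{a\in\Spin^c(W)\mid aVa^{-1}=V\}.
\]
The group $G$ is the inverse image of $H$ in $\Spin^c(W)$; it is
compact.

\begin{prop}\label{p:group}
The triple $(S,V,h)$ is a spin space, $G$ is a subgroup of $\Lpin(h)$,
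and $\Lpin(h)/G$ is diffeomorphic to $\R^2$.
\end{prop}

\begin{proof}
Over $\Cl(h)$, the module $S$ is a sum of two Pauli modules, by its
dimension. Since $f_1vf_1^{-1}=-v$ for $v\in V$, it is equivalent to its
twist by $\alpha$. The summands are therefore inequivalent, and $S$ is
the Cartan module. The inclusion $G\subset\Lpin(h)$ holds by definition.

By Schur's lemma, the commutant of $V$ in $\End S$ is two-dimensional.
It contains $J=f_1f_2$, which satisfies $J^2=-1$ and is not a scalar,
because it anticommutes with $f_1$. The kernel $K$ of
$\Ad:\Lpin(h)\to\Ort(h)$ thus consists of the maps that act by scalars
$\lambda,\mu\in\C^\times$ on the two eigenspaces of $J$. The subgroup
$K\cap G$ is the inverse image of $1\times\SO_2$ in $\Spin^c(W)$, that
is, the set of all $e^{is}e^{tJ}$ with $s,t\in\R$. In $K$, it is given by
$|\lambda|=|\mu|=1$.

The projection $H\to\Ort(h)$ is onto, so $\Ad(G)=\Ort(h)$ and
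$\Lpin(h)=KG$. Hence
\[
\Lpin(h)/G\cong K/(K\cap G)\cong\R_+\times\R_+ .\qedhere
\]
\end{proof}

\section{Spinor structures}\label{s:str}

\begin{defn}[\cite{FT}]
Let $L$ be a closed subgroup of $\Lpin(h)$. An {\it $L$-structure} on
$M$ is a principal $L$-bundle $Q\to M$ with a map $\chi:Q\to P$ over $M$
such that $\chi(qa)=\chi(q)\circ\Ad(a)$ for $q\in Q$ and $a\in L$. For
$L=\Lpin(h)$, it is called an {\it lpin structure}.
\end{defn}

\begin{thm}\label{t:plane}
Let $m$ be odd and $g$ positive-definite. Then $M$ has an lpin structure
if, and only if, $TM\oplus E$ is spin$^c$ for some Euclidean plane
bundle $E$ over $M$.
\end{thm}

\begin{proof}
By Proposition \ref{p:group} and (B), an lpin structure contains a
$G$-structure $Q_0$. The group $G$ acts on $V$ and on $\R^2$ through
$H$. The map $[q,v]\mapsto\chi(q)v$ identifies $Q_0\times_GV$
isometrically with $TM$. Put $E=Q_0\times_G\R^2$. Then
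$TM\oplus E=Q_0\times_GW$, and $Q_0\times_G\Spin^c(W)$ is a spin$^c$
structure on this bundle.

Conversely, let $R$ be a spin$^c$ structure on $TM\oplus E$. The
orientation-preserving isometries $W\to T_xM\oplus E_x$ that carry $V$
to $T_xM$ form a principal $H$-bundle: local frames of $TM$ and $E$ give
a local section, after changing the sign of one vector of $E$ if
necessary. The inverse image $Q_0$ of this bundle in $R$ is a principal
$G$-bundle. Restriction of the isometries to $V$ defines
$\chi:Q_0\to P$, and makes $Q_0$ a $G$-structure. Then
$Q_0\times_G\Lpin(h)$, with $[q,a]\mapsto\chi(q)\circ\Ad(a)$, is an lpin
structure.
\end{proof}

\section{Spinor bundles}\label{s:bun}

\noindent In this section the dimension and the signature are arbitrary.

\begin{defn}
A {\it faithful spinor bundle} is a complex vector bundle
$\varSigma\to M$ with a bundle map $\tau:TM\to\End\varSigma$,
$\tau(v)^2=g(v)\id$, that makes every $\varSigma_x$ a Dirac ($m$ even)
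or Cartan ($m$ odd) module over $\Cl(g_x)$.
\end{defn}

\begin{thm}[{\cite[Thms.~2 and 3]{FT}}]\label{t:bun}
The bundle $Q\times_{\Lpin(h)}S$ associated with an lpin structure is a
faithful spinor bundle. Every faithful spinor bundle is isomorphic to
one of this form.
\end{thm}

\begin{proof}
On the associated bundle, put $\tau(\chi(q)v)[q,s]=[q,vs]$. This is
unchanged when $(q,v,s)$ is replaced by $(qa,a^{-1}va,a^{-1}s)$, so
$\tau$ is well defined.

Given $(\varSigma,\tau)$, let $Q_x$ be the set of linear isomorphisms
$q:S\to\varSigma_x$ with $qVq^{-1}=\tau(T_xM)$, and define $\chi(q)$ by
$\tau(\chi(q)v)=qvq^{-1}$. The group $\Lpin(h)$ acts freely and
transitively on each non-empty $Q_x$. Once $Q=\bigcup_xQ_x$ is known to
have smooth local sections, it is an lpin structure, and
$[q,s]\mapsto q(s)$ is the required isomorphism.

Such sections come from the classical averaging of intertwiners. A
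section $p$ of $P$ near $x$ gives representations $\rho_y$ of $\Cl(h)$
in $\varSigma_y$, with $\rho_y(v)=\tau(p(y)v)$. Choose an isomorphism of
modules $S\to\varSigma_x$ and extend it to a local section $u$ of
$\Hom(S,\varSigma)$. Let $\varDelta\subset\Cl(h)$ be the finite group
generated by an orthonormal basis of $V$, and put
\[
q(y)=\frac1{|\varDelta|}\sum_{d\in\varDelta}\rho_y(d)\,u(y)\,d^{-1}.
\]
Then $q$ is smooth, $\rho_y(v)q(y)=q(y)v$ for all $v\in V$, and
$q(x)=u(x)$ is invertible. Hence $q(y)\in Q_y$ for $y$ near $x$.
\end{proof}

In odd dimension and for positive-definite $g$, the proof of Theorem
\ref{t:plane} adds a description of the bundle:
$\varSigma\cong Q_0\times_GS$ is the ordinary spinor bundle of a
spin$^c$ structure on $TM\oplus E$.

\begin{cor}
The existence of an lpin structure on $(M,g)$ is equivalent to its
existence for a suitable positive-definite metric on $M$.
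\end{cor}

\begin{proof}
Split $TM=T^+\oplus T^-$ orthogonally, with $g$ positive on $T^+$ and
negative on $T^-$, and let $g'$ be obtained by reversing the sign of $g$
on $T^-$. Multiplication by $i$ on $T^-$ identifies the complexified
Clifford bundles of $g'$ and $g$. The two metrics therefore have the
same faithful spinor bundles, and Theorem \ref{t:bun} applies.
\end{proof}

\section{Topological conditions}\label{s:top}

\begin{thm}\label{t:top}
A Riemannian manifold $M$ of odd dimension has an lpin structure if, and
only if, there are a real plane bundle $E$ over $M$ and a class
$c\in\mathrm H^2(M,\Z)$ such that
\[
w_1(E)=w_1(TM)\qquad\text{and}\qquad w_2(TM)+w_2(E)\equiv c\bmod 2 .
\]
\end{thm}

\begin{proof}
By the Corollary, we may take $g$ positive-definite. The first equation
says that $w_1(TM\oplus E)=0$. When it holds,
\[
w_2(TM\oplus E)=w_2(TM)+w_2(E)+w_1(TM)^2,
\]
and the last term is integral by (D). By (C), the two equations can thus
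be satisfied for a given $E$ exactly when $TM\oplus E$ is spin$^c$. Now
apply Theorem \ref{t:plane}.
\end{proof}

\begin{rem}
The same proof works for $m=2n$, with $W=V\oplus\R$. In that case $S$ is
the Dirac module, $K=\C^\times$, $K\cap G=\U_1$, and $E$ is the line
bundle $\det TM$. One recovers the pin$^c$ condition that $w_2(TM)$ be
integral.
\end{rem}

Theorem \ref{t:top} involves a search over plane bundles. It can be
replaced by a condition on a single class. Let $\pi:\widetilde M\to M$
be the orientation double cover. Its points are the pairs $(x,o)$, where
$o$ is an orientation of $T_xM$, and it is oriented by $o$ at $(x,o)$.

\begin{thm}\label{t:cover}
A Riemannian manifold $M$ of odd dimension has an lpin structure if, and
only if, $\widetilde M$ is spin$^c$, that is, $\pi^*w_2(TM)$ is
integral.
\end{thm}

\begin{proof}
We may again take $g$ positive-definite. If $E$ is as in Theorem
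\ref{t:top}, then $\pi^*E$ is orientable. By (D), $\pi^*w_2(E)$ is
integral, and hence so is $\pi^*w_2(TM)=w_2(T\widetilde M)$.

Conversely, a spin$^c$ structure on $\widetilde M$ and the representation
$\sigma$ give a bundle $\varSigma'$ of Pauli modules, on which the
positive volume element acts by a fixed scalar. Let $\varSigma$ be its
direct image on $M$, so that
$\varSigma_x=\varSigma'_{(x,o)}\oplus\varSigma'_{(x,-o)}$. A volume
element of $T_xM$ acts on the two summands by opposite scalars. Thus
$\varSigma_x$ is a Cartan module, and Theorem \ref{t:bun} applies.
\end{proof}

\begin{exmp}\label{ex:positive}
Let $X=\R P^2\times\R P^2$, and let $A$ and $B$ be the tautological line
bundles of the two factors, with classes $a=w_1(A)$ and $b=w_1(B)$. Then
$\mathrm H^*(X,\Z_2)=\Z_2[a,b]/(a^3,b^3)$ and
\[
w_1(TX)=a+b,\qquad w_2(TX)=a^2+ab+b^2 .
\]
The bundle $E=A\oplus B$ has $w_1(E)=a+b$ and $w_2(E)=ab$, so
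$w_2(TX)+w_2(E)=w_1(TX)^2$. By Theorem \ref{t:top}, $X\times S^1$ has an
lpin structure. This is the five-dimensional example of \cite{BT}.

The examples of \cite{FT} also satisfy \eqref{e:w1}, provided that the
ambient manifold in the codimension two construction is orientable. It
is so in every instance listed there.
\end{exmp}

\begin{exmp}\label{ex:counter}
Now twist the circle. Let $N$ be the unit circle bundle of
$(A\otimes B)\oplus\R$ over $X$; it is a closed, connected 5-manifold.
The projection $N\to X$ has a section, so $\mathrm H^*(X,\Z_2)$ injects
into $\mathrm H^*(N,\Z_2)$. The tangent bundle of $N$ is stably
isomorphic to the pull-back of $TX\oplus(A\otimes B)$. Therefore
\[
w_1(TN)=0,\qquad w_2(TN)=(a^2+ab+b^2)+(a+b)^2=ab .
\]
Condition \eqref{e:FT} holds, with $E=A\oplus B$ and $c=0$. However,
$\Sq^1$ vanishes on integral classes, whereas
\[
\Sq^1(ab)=a^2b+ab^2\neq0 .
\]
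So $N$ is orientable and not spin$^c$. By Theorem \ref{t:cover}, it has
no lpin structure.

The manifold $N\times\R P^2$ is a non-orientable counterexample. With
the same $E$, the left side of \eqref{e:FT} equals $w_1(T\R P^2)^2$,
which is integral. The orientation cover $N\times S^2$ is not spin$^c$,
because its class $w_2$ restricts to $ab$ on $N$. Products with tori
give counterexamples in all higher odd dimensions.
\end{exmp}

\begin{rem}
The proof of Proposition \ref{p:group} shows where \eqref{e:w1} is lost
in \cite{FT}. There the Lipschitz group is treated as a double cover of
$\Ort_m\times(\Z_2\ltimes\C^\times)\times\C^\times$, a group with four
components. But $\Lpin(h)$ is an extension of $\Ort_m$ by the connected
group $K$, so it has only two. It can cover only a subgroup of index
two, and the transition functions of $TM$ and $E$ cannot be prescribed
independently.
\end{rem}

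\begin{thebibliography}{9}

\bibitem{AM} M. Albanese and A. Milivojevi\'c, {\it Spin$^h$ and further
generalisations of spin}, J. Geom. Phys. {\bf 164} (2021), 104174;
arXiv:2008.04934.

\bibitem{Ar} D. Aretz, {\it Morita equivalence and the
$\mathbb E_\infty$-Spin orientation}, arXiv:2611.37455.

\bibitem{BT} M. Bobie\'nski and A. Trautman, {\it Pin$^c$ and Lipschitz
structures on products of manifolds}, Ann. Global Anal. Geom. {\bf 22}
(2002); arXiv:math/0507340.

\bibitem{FT} Th. Friedrich and A. Trautman, {\it Spin spaces, Lipschitz
groups, and spinor bundles}, Ann. Global Anal. Geom. {\bf 18} (2000);
arXiv:math/9901137. Statements are quoted from the arXiv version.

\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of
Differential Geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, {\it Spin Geometry},
Princeton University Press, 1989.

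\bibitem{LS1} C. I. Lazaroiu and C. S. Shahbazi, {\it Complex Lipschitz
structures and bundles of complex Clifford modules}, arXiv:1711.07765.

\bibitem{LS2} C. I. Lazaroiu and C. S. Shahbazi, {\it Dirac operators on
real spinor bundles of complex type}, arXiv:1809.09084.

\bibitem{MS} J. W. Milnor and J. D. Stasheff, {\it Characteristic
Classes}, Princeton University Press, 1974.

\end{thebibliography}

\end{document}
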